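\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\toba}{\mathfrak B}
\newcommand{\D}{\mathcal D}
\newcommand{\VGamma}{\widehat{\Gamma}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remarks}

\begin{document}

\title{Finite quantum groups over a prescribed abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

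Andruskiewitsch and Schneider proved that, for a prime $p>17$, every finite dimensional pointed Hopf algebra with group $(\Z/p)^s$ is built from a finite Cartan matrix, group elements $g_i$, characters $\chi_i$ and a linking datum \cite[Theorem 1.1]{AS3}. Their theorem does not say which of these data exist over the given group. They left two problems open: to find the $g_i$ and $\chi_i$, and to find the linkings \cite[Remarks 1.10 (ii)]{AS3}. The structure theorem has since been extended to all finite abelian groups \cite{AS4,H2,An,AG}, and the extensions also take the $g_i$ and $\chi_i$ as input.

In this paper we decide, for every finite abelian group $\Gamma$, which generalized Dynkin diagrams occur over $\Gamma$. It turns out that each diagram has a \emph{unique smallest group}, which can be read off from Witt indices. For the diagrams considered in \cite{AS3}, any linking that is possible at all is possible over this smallest group. Over $(\Z/p)^s$, $p\ge5$, we turn the structure theorem into a list without repetitions, count its members, and find the largest dimension.

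\subsection{Main results}

The ground field $\ku$ is algebraically closed of characteristic $0$. A \emph{diagram} $\D$ has vertices $1,\dots,\theta$ and is labelled by roots of unity $q_i$ and $\widetilde q_{ij}=\widetilde q_{ji}$, $i\ne j$. Two vertices are adjacent if $\widetilde q_{ij}\neq1$, and $i\sim j$ means that they lie in the same connected component. A \emph{realization} of $\D$ over a finite abelian group $\Gamma$ is a family $g_i\in\Gamma$, $\chi_i\in\VGamma$ such that
\[
\chi_i(g_i)=q_i,\qquad \chi_i(g_j)\chi_j(g_i)=\widetilde q_{ij}\quad(i\ne j).
\]
It defines a Yetter--Drinfeld module $V$ with basis $x_i\in V_{g_i}^{\chi_i}$. We call $\D$ \emph{finite} if the Nichols algebra $\toba(V)$ is finite dimensional. This depends only on $\D$, and the finite diagrams are listed in \cite{H2}. A finite dimensional pointed Hopf algebra $A$ with $G(A)=\Gamma$ has such a $V$ as its infinitesimal braiding, and we then say that $A$ \emph{has type} $\D$.

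Let $L=\Z^\theta$ with basis $\alpha_1,\dots,\alpha_\theta$. The diagram amounts to the quadratic form
\[
q(x)=\prod_i q_i^{x_i^2}\prod_{i<j}\widetilde q_{ij}^{\,x_ix_j},\qquad x\in L.
\]
Identify the group of roots of unity with $\bigoplus_p\Q_p/\Z_p$. The $p$-part of $q$ extends to a quadratic form $f_p:\Z_p^\theta\to\Q_p/\Z_p$. For any such form $f$, let $\rho(f)$ be the least corank of a direct summand on which $f$ vanishes. Proposition \ref{witt} gives $\rho(f)$ in closed form. Let $r_{p,k}(\Gamma)$ be the number of cyclic factors of order at least $p^k$ in the Sylow $p$-subgroup of $\Gamma$. We define a finite abelian group $\Gamma(\D)$ by
\begin{equation}\label{defgamma}
r_{p,k}(\Gamma(\D))=\rho(p^{k-1}f_p)\qquad\text{for all primes $p$ and all $k\ge1$.}
\end{equation}

Recall that $\D$ is of \emph{Cartan type} if all $q_i\neq1$ and $\widetilde q_{ij}=q_i^{a_{ij}}$ with $-\ord q_i<a_{ij}\le0$; we put $a_{ii}=2$. Suppose that $(a_{ij})$ is a finite Cartan matrix. On each component $I$ we then have
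\[
q=q_I^{\,Q_I},\qquad Q_I(x)=\tfrac12\sum_{i,j\in I}d_ia_{ij}x_ix_j,
\]
where the $d_i\in\{1,2,3\}$ are the smallest symmetrizing integers and $q_I$ is a root of unity, of order $N_I$ say. We say that $\D$ is of \emph{odd Cartan type} if moreover each $N_I$ is odd, and prime to $3$ when $I$ has type $G_2$. These are the diagrams treated in \cite[Sections 4 and 5]{AS3}. They include all finite diagrams realized over groups of order prime to $6$.

\begin{teo}\label{main}
Let $\Gamma$ be any finite abelian group and let $\D$ be a diagram.

\medbreak
(a). $\D$ has a realization over $\Gamma$ if and only if $\Gamma(\D)$ is isomorphic to a subgroup of $\Gamma$. Hence the types of the finite dimensional pointed Hopf algebras $A$ with $G(A)\simeq\Gamma$ are exactly the finite diagrams $\D$ such that $\Gamma(\D)$ embeds in $\Gamma$.

\medbreak
(b). Let $\D$ be of odd Cartan type and let $S$ be a set of pairs $\{i,j\}$ with $i\not\sim j$. The following are equivalent.
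\begin{itemize}
\item There is a finite dimensional pointed Hopf algebra of type $\D$, with group $\Gamma$ and skew-primitive generators $a_i$, such that for $i\not\sim j$ the element $a_ia_j-\chi_j(g_i)a_ja_i$ lies in $\ku(1-g_ig_j)$ and is non-zero exactly when $\{i,j\}\in S$.
\item $\Gamma(\D)$ embeds in $\Gamma$, and $q$ is trivial on the subgroup of $L$ generated by the $\alpha_i+\alpha_j$, $\{i,j\}\in S$.
\end{itemize}
\end{teo}

Now let $\Gamma=(\Z/p)^s$. A \emph{$p$-diagram} is a diagram of finite Cartan type, possibly empty, with $N_I=p$ for all $I$. Fix a primitive $p$-th root of unity $\zeta$. Then $q=\zeta^Q$ for a quadratic form $Q$ on the $\F_p$-vector space $E=L/pL$. The \emph{Serre degrees} are the elements $\gamma=(1-a_{ij})\alpha_i+\alpha_j$ of $L$, $i\ne j$. We put $r_\gamma(a)=(\ad a_i)^{1-a_{ij}}a_j$, taking $i<j$ if $a_{ij}=0$. An \emph{$s$-datum} consists of
\begin{itemize}
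\item a $p$-diagram $\D$;
\item a totally isotropic subspace $Y\subset E$, of codimension $m\le s$;
\item a bilinear form $b$ on $E$ with $b(x,x)=Q(x)$ and $b(E,Y)=0$;
\item a subspace $X$ of $\{x:b(x,E)=0\}$, of codimension at most $s-m$ in it;
\item a set $S$ of Serre degrees whose classes lie in $Y$.
\end{itemize}
The subspaces $Y$ are described by Witt's theory, and the remaining choices are free: the forms $b$ make up an affine space of dimension $\binom m2$.

For odd $p$, call a component $I$ with $\theta_I$ vertices \emph{degenerate} if it has type $A$ and $p\mid\theta_I+1$, or if $p=3$ and it has type $E_6$. Put $n_I=\theta_I-1$ if $I$ is degenerate and $n_I=\theta_I$ otherwise. Put $c_I=n_I+1$ in type $A$, $c_I=3$ in types $E_6$ and $G_2$, and $c_I=1$ in all other types.

\begin{teo}\label{mainp}
Let $p$ be an odd prime, $s\ge1$ and $\Gamma=(\Z/p)^s$.

\medbreak
(a). Consider a finite Cartan matrix, without components $G_2$ if $p=3$, and let $n=\sum_In_I$. It belongs to a finite dimensional pointed Hopf algebra with group $\Gamma$ if and only if one of the following holds:
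\begin{itemize}
\item $n<2s$;
\item $n=2s$ and some $n_I$ is odd;
\item $n=2s$, all $n_I$ are even, and $(-1)^s\prod_Ic_I$ is a square modulo $p$.
\end{itemize}

\medbreak
(b). Let $p\ge5$. The isomorphism classes of finite dimensional pointed Hopf algebras $A$ with $G(A)\simeq\Gamma$ are in bijection with the $s$-data, taken up to renumbering of the vertices. The Hopf algebra attached to $(\D,Y,b,X,S)$ is determined by
\begin{gather*}
\chi_j(g_i)=\zeta^{b(\alpha_i,\alpha_j)},\qquad X=\{x:g_x=1\},\qquad Y=\{x:\chi_x=1\},\\
r_\gamma(a)=1-g_\gamma\quad(\gamma\in S),\qquad r_\gamma(a)=0\quad(\gamma\notin S).
\end{gather*}

\medbreak
(c). Let $p\ge5$ and fix $(\D,S)$. The number of isomorphism classes of such $A$, equipped with an isomorphism $\Gamma\to G(A)$, is
\[
\frac1{|\Aut(\D,S)|}\sum_{m=0}^s\nu(m)\,p^{\binom m2+\theta(s-m)}\prod_{i=0}^{m-1}(p^s-p^i).
\]
Here $\nu(m)$, given by \eqref{nu}, is the number of totally isotropic subspaces of codimension $m$ that contain the classes of $S$.
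\end{teo}

We have written $g_x=\prod_ig_i^{x_i}$ and $\chi_x=\prod_i\chi_i^{x_i}$.

\begin{rmk}
(i). For $p\ge11$ the set $S$ only contains degrees $\alpha_i+\alpha_j$ with $i\not\sim j$, and the Hopf algebras in Theorem \ref{mainp} (b) are those presented in \cite[Theorem 1.1]{AS3}. That the presentation holds for these primes is due to \cite{AS4}. The existence of the further liftings for $p=5,7$ is taken from \cite{AG}. Our contribution is the determination of the data.

\medbreak
(ii). The realization problem was solved for $\Z/p$ in \cite[Theorem 1.3]{AS2}. Didt solved it for Cartan matrices of size at most four over $(\Z/p)^2$ \cite[Theorem 5.1]{D2}, and studied which linked Dynkin diagrams admit a braiding matrix \cite{D1}. Cyclic groups were treated by Wu, Zhang and Zhang \cite{WZZ}, and a related embedding problem over $\F_2$ by Lentner \cite{Le}. The recent description of pointed Hopf algebras of odd dimension \cite{AHV} is again up to group-theoretical data.

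\medbreak
(iii). Regarding a diagram as a quadratic form is standard. It makes Theorem \ref{main} (a) a question on representations of $p$-adic lattices, the subject of O'Meara's paper \cite{OM1}, whose criteria suggested the shape of the answer. The proof below does not use them and is the same for all primes, including $2$.

\medbreak
(iv). The bound $\theta\le2s\frac{p-1}{p-2}$ of \cite[Proposition 8.3]{AS2} is optimal. We find the largest $\theta$ for every abelian group of odd order in Theorem \ref{rank}. By \cite[Theorem 7.9]{AS3} the dimension is bounded as well. Theorem \ref{dimension} gives its exact maximum over $(\Z/p)^s$ for odd $p$, and over $(\Z/N)^s$ for $N$ prime to $6$.

\medbreak
(v). For fixed $s$, the list in Theorem \ref{mainp} (b) has $p^{s^2+s}/(2s)!+O(p^{s^2+s-1})$ members; see Corollary \ref{asymp}.
\end{rmk}

\subsection{Conventions}

A \emph{lattice} is a free $\Z_p$-module of finite rank, and a \emph{summand} is a direct summand. Vectors form a basis of a summand if and only if they are linearly independent modulo $p$. The polar form of a quadratic form $Q$ is $B(x,y)=Q(x+y)-Q(x)-Q(y)$. For standard facts on quadratic forms we refer to \cite{OM2}. The set of positive roots of a component $I$ is $\Phi_I^+$. Results of \cite{AS3} are numbered as in the arXiv version.

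\section{Plan of the paper and proof of the main results}

Sections \ref{forms} to \ref{linking} are about quadratic forms and contain the proof of Theorem \ref{main}. Section \ref{prime} treats groups of prime exponent, and Section \ref{bounds} contains the optimal bounds. Here we assemble the proofs from these sections and from the following published results.

\begin{itemize}
\item[(F1)] \cite{H1,H2}. A finite diagram has all $q_i\ne1$. A diagram of Cartan type is finite if and only if its Cartan matrix is of finite type. In odd Cartan type, $\dim\toba(V)=\prod_IN_I^{|\Phi_I^+|}$. The tables of \cite{H2} contain two kinds of connected finite diagrams with labels of odd order that are not of Cartan type. Those of the first kind have two vertices, one with a label of order $3$. Those of the second are chains of three vertices labelled by ninth roots of unity, both edge labels having order $9$.

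\item[(F2)] \cite[Theorem 2]{An}. If $A$ is finite dimensional and pointed with abelian group $\Gamma$, then $\gr A\simeq\toba(V)\#\ku\Gamma$. Thus $A$ is generated by $\Gamma$ and elements $a_i$ with $\Delta a_i=a_i\otimes1+g_i\otimes a_i$ and $ha_ih^{-1}=\chi_i(h)a_i$ for $h\in\Gamma$. Its $(g,1)$-primitive elements are spanned by $1-g$ and the $a_i$ with $g_i=g$.

\item[(F3)] \cite[Theorem 4.5]{AS3}, \cite{An}. For a $p$-diagram with $p\ge5$, the algebra $\toba(V)$ is defined by the Serre relations $r_\gamma(x)$ and the powers $x_\alpha^p$ of the root vectors. The Serre relations are primitive in $T(V)$.

\item[(F4)] \cite[Section 1]{AG}. Fix a realization of a finite diagram. For each defining relation $r$ of $\toba(V)$ in the presentation of \cite{An} that is primitive in $T(V)$, of degree $\gamma$ say, choose $\lambda_r\in\ku$, with $\lambda_r=0$ unless $\chi_\gamma=1$ and $g_\gamma\ne1$. Then there is an $A$ as in (F2) with $r(a)=\lambda_r(1-g_\gamma)$ for all these $r$.
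\end{itemize}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion of (a) is Theorem \ref{smallest}. The second follows by taking $A=\toba(V)\#\ku\Gamma$.

Assume the first condition in (b). Conjugating by $\Gamma$ gives $\chi_i\chi_j=1$ for $\{i,j\}\in S$. Since $q(x)=\chi_x(g_x)$, the second condition follows from this and (a). Conversely, assume the second condition. Theorem \ref{link} gives a realization with $\chi_i\chi_j=1$ for $\{i,j\}\in S$. For such a pair $\chi_i(g_j)=\chi_j(g_i)^{-1}=q_i$. Hence $\chi_i(g_ig_j)=q_i^2\ne1$ and $g_ig_j\ne1$, so (F4) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainp}]
A diagram realized over $(\Z/p)^s$ with all $q_i\neq1$ is of Cartan type. By (F1) it is finite if and only if it is a $p$-diagram. Part (a) is then Corollary \ref{cartan}.

By Theorem \ref{lifting}, the Hopf algebras $A$ with $G(A)=\Gamma$ correspond, up to isomorphisms fixing $\Gamma$, to the collections $(\D,g,\chi,S)$ with $\chi_\gamma=1$ for $\gamma\in S$, up to renumbering. Passing to orbits of $\Aut\Gamma$ by Proposition \ref{orbits} (a) gives (b). The pairs $(g_i,\chi_i)$ are distinct by Lemma \ref{serre}, so $\Aut(\D,S)$ acts freely on the realizations. Thus (c) follows from Proposition \ref{orbits} (b).
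\end{proof}

\subsection{How far can one go?}

We do not treat linkings outside odd Cartan type, and we enumerate isomorphism classes only over $(\Z/p)^s$ with $p\ge5$. The following examples show that the most direct extensions fail.

\medbreak
\emph{Theorem \ref{main} (b) is false for labels of even order.} Take two isolated vertices labelled $-1$. Then $\Gamma(\D)=\Z/2$, and over this group $g_1g_2=1$, so the vertices cannot be linked. They can be linked over $\Z/4$ and over $(\Z/2)^2$. So the linked diagram has no smallest group.

\medbreak
\emph{Prescribing the deformed root vector relations contains graph colouring.} Let $\D$ have type $A_n$ with labels of odd prime order $p$, and let $\Gamma=\langle z\rangle\times(\Z/p)^n$ with $\ord z=p^2$. A set $\Psi$ of positive roots is a graph on $n+1$ points. The relation $x_\alpha^p=0$ has a parameter when $\chi_\alpha^p=1$ and $g_\alpha^p\ne1$. If this holds for all $\alpha\in\Psi$, then $x\mapsto g_x^p$ is a homomorphism $c:L\to\Z/p$ without zeros on $\Psi$, that is, a proper colouring of the graph with $p$ colours. Conversely, given such a $c$, take a realization over $(\Z/p)^n$ and multiply each $g_i$ by $z^{c(\alpha_i)}$, choosing integer representatives for the exponents.

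\medbreak
\emph{There is no finite list for $p=2$, nor for $p=3$ and $s\ge2$.} For $p=2$ all exterior algebras occur. For $p=3$ choose $h,h'\in\Gamma$ and $\chi\in\VGamma$ with $h\ne h'$ and $\chi(h)=\chi(h')\ne1$. Then $(g_i)=(h,h',h,h')$ and $(\chi_i)=(\chi,\chi,\chi^{-1},\chi^{-1})$ realize $A_2\times A_2$. By (F4) the relations of degrees $2\alpha_1+\alpha_2$, $2\alpha_3+\alpha_4$, $\alpha_1+\alpha_3$, $\alpha_2+\alpha_4$ admit arbitrary non-zero parameters $\lambda_1,\dots,\lambda_4$. An isomorphism fixing $\Gamma$ rescales the $a_i$, so it preserves $\lambda_1\lambda_2/\lambda_3^2\lambda_4$. As $\Aut\Gamma$ is finite, there are infinitely many isomorphism classes. Proposition \ref{orbits} still lists all realizations for $p=2,3$.

\section{Quadratic forms over the $p$-adic integers}\label{forms}

In this section $p$ is any prime.

\subsection{Optimal flags}

Let $Q:M\to\Z_p$ be a quadratic form on a lattice. Call a summand $U$ \emph{$k$-null} if $Q(U)\subset p^k\Z_p$. Call it \emph{$k$-optimal} if in addition its rank is the largest possible. The next theorem is the reason why a diagram has a single smallest group.

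\begin{teo}\label{flag}
For each $e\ge0$ there is a chain $M=U_0\supset U_1\supset\dots\supset U_e$ in which every $U_k$ is $k$-optimal.
\end{teo}

\begin{proof}
We use induction on the rank of $M$. Put $M_k=\{x\in M:Q(x)\in p^k\Z_p\}$. Let $j\le e$ be maximal such that
\begin{equation}\label{flat}
B(M_{k-1},M_k)\subset p^k\Z_p\qquad\text{for }1\le k\le j.
\end{equation}
Since $M_k\subset M_{k-1}$, the sets $M_0,\dots,M_j$ are submodules, and $B(M_j,M_j)\subset p^j\Z_p$.

\medbreak
\emph{Step 1. For $k\le j$, every $k$-null summand $U$ lies in a $k$-optimal one.} The rank of a $k$-null summand is at most the dimension of the image of $M_k$ in $M/pM$. Extend a basis of $U$ by elements of $M_k$ to a family that reduces to a basis of this image. Its span is a $k$-null summand of that rank.

If $j=e$ the theorem follows at once. Assume from now on that $j<e$.

\medbreak
\emph{Step 2. There are $u,v\in M_j$ with $Q(u)=Q(v)=0$, $B(u,v)=p^j$ and $u\notin pM$.} By the maximality of $j$ there are $x\in M_{j+1}$ and $z\in M_j$ with $B(x,z)=p^j$. Hensel's lemma gives a root $t\in p\Z_p$ of
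\[
p^{-j}Q(x+tz)=p^{-j}Q(x)+t+p^{-j}Q(z)t^2.
\]
Put $u=x+tz$. Then $B(u,z)$ is $p^j$ times a unit, and we rescale $z$ so that $B(u,z)=p^j$. Put $v=z-p^{-j}Q(z)u$. If $u\in pM$, then $u/p\in M_j$ and $B(u/p,v)=p^{j-1}$, which is impossible.

\medbreak
\emph{Step 3. For $k>j$, some $k$-optimal summand contains $u$ and lies in $u^\perp$.} Let $U$ be $k$-optimal; note that $U\subset M_j$. The summand $U'=U\cap u^\perp$ has corank at most one in $U$. If $u\notin U'+pM$, then $U'\oplus\Z_pu$ has the required properties.

Otherwise write $u=u'+py$ with $u'\in U'$ and $y\in M$. Then $p^2Q(y)=Q(u-u')=Q(u')\in p^{j+1}\Z_p$. If $j\ge1$, this gives $y\in M_{j-1}$, and \eqref{flat} implies
\begin{equation}\label{close}
B(u-u',M_j)\subset p^{j+1}\Z_p.
\end{equation}
If $j=0$, then \eqref{close} is clear. It follows that $B(u',v)$ is $p^j$ times a unit, so that $U=\Z_pu'\oplus U''$ with $U''=U\cap v^\perp$.

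For $x\in U''$ we have $B(x,u')\in p^k\Z_p$, hence $B(x,u)\in p^{j+1}\Z_p$ by \eqref{close}. The vector
\[
x^*=x-p^{-j}B(x,u)\,v
\]
therefore satisfies $x^*\equiv x\pmod{pM}$, $B(x^*,u)=0$ and $Q(x^*)=Q(x)$. Thus $\Z_pu+\{x^*:x\in U''\}$ has a basis congruent modulo $p$ to a basis of $U$. It is a $k$-null summand of the same rank as $U$, and it lies in $u^\perp$.

\medbreak
\emph{Step 4.} The form $Q$ descends to the lattice $u^\perp/\Z_pu$, which has smaller rank. Take a chain for this lattice, and for $k>j$ let $U_k$ be the preimage of its $k$-th member. By Step 3, $U_k$ is $k$-optimal in $M$. Step 1 then provides $U_j,\dots,U_0$ in turn.
\end{proof}

\subsection{Computation of $\rho$}

Let $f:M\to\Q_p/\Z_p$ be a quadratic form on a lattice. A \emph{lift} of $f$ is a quadratic form $M\to\Q_p$ that reduces to $f$. Take a Jordan splitting of a lift and discard the summands with integral coefficients. This writes $f$ as the orthogonal sum of a zero form and the reduction of a form $W$ in $n$ variables. The form $W$ is an orthogonal sum of blocks
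\[
cx^2\quad(c\notin\Z_p),\qquad\text{and, if $p=2$,}\qquad 2^{-e}xy,\quad2^{-e}(x^2+xy+y^2)\quad(e\ge1).
\]
For $p=2$ we have $x^2/2+y^2/2\equiv(x+y)^2/2$. So we may assume, and do, that at most one block $cx^2$ has $c$ of valuation $-1$.

\begin{prop}\label{witt}
If $p$ is odd, then $\rho(f)=n-w$, where $w$ is the Witt index of $W$ over $\Q_p$.

If $p=2$, the same holds with $w$ the largest Witt index among the forms obtained from $W$ as follows. In a block $cx^2$, the coefficient $c$ may be multiplied by $5$ if it has valuation $-2$, and by $3$, $5$ or $7$ if it has valuation $-1$.
\end{prop}

\begin{proof}
An intersection of summands is a summand, so $\rho$ does not increase on restriction to a summand. Hence adding a zero form does not change $\rho$, and we may assume that $W$ is a lift of $f$. If $f$ vanishes on a summand $U$, then so does some lift, as one sees in a basis adapted to $U$. Conversely, a totally isotropic subspace of a lift meets $M$ in a summand on which $f$ vanishes. So $n-\rho(f)$ is the largest Witt index of the forms $W+R$ with $R$ integral.

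Choose a block $W_1$ of $W=W_1\perp W'$; for $p=2$, keep the block $cx^2$ with $c$ of valuation $-1$ until last. Let $R_1$ be the restriction of $R$ to the variables of $W_1$. Completing the square shows that $W+R$ is isometric over $\Q_p$ to $(W_1+R_1)\perp(W'+R')$. Here $R'$ is again integral. Indeed, the correction term is an integral form multiplied by $1/4c$ for a block $cx^2$, and by $2^e$ for a binary block. By induction we may therefore assume that $R$ respects the decomposition into blocks.

By Hensel's lemma, adding an integral form to a binary block does not change its isometry class. Adding one to $cx^2$ multiplies $c$ by an arbitrary element of $1+c^{-1}\Z_p$. These elements are squares except in the two cases named in the statement, where they fill the square classes listed there.
\end{proof}

\section{The smallest group of a diagram}

Give $H(\Gamma)=\Gamma\times\VGamma$ the quadratic form $(g,\chi)\mapsto\chi(g)$. A realization of $\D$ is a homomorphism $(g,\chi):L\to H(\Gamma)$ that preserves the quadratic forms. Equivalently, it is a family of such maps for the forms $f_p$ and the Sylow subgroups $\Gamma_p$. We speak in the same way of realizations of a single form $f:M\to\Q_p/\Z_p$, and define the $p$-group $\Gamma(f)$ as in \eqref{defgamma}.

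A group $\Gamma'$ embeds in $\Gamma$ if and only if $r_{p,k}(\Gamma')\le r_{p,k}(\Gamma)$ for all $p$ and $k$. In that case $\Gamma'$ is also a quotient of $\Gamma$. Lifting the $g_i$ and inflating the $\chi_i$ turns a realization over $\Gamma'$ into one over $\Gamma$ \emph{with the same kernel of $\chi$}.

\begin{teo}\label{smallest}
A diagram $\D$ has a realization over $\Gamma$ if and only if $\Gamma(\D)$ embeds in $\Gamma$. The same holds for a single form $f$.
\end{teo}

\begin{proof}
It suffices to treat a form $f:M\to\Q_p/\Z_p$ and a $p$-group $\Gamma$.

Suppose that a realization is given. Write $\VGamma\simeq\bigoplus_h\Z/p^{e_h}$ and lift the coordinates of $\chi$ to linear forms $M\to\Z_p$. The common kernel of those with $e_h\ge k$ is a summand of corank at most $r_{p,k}(\Gamma)$. For $x$ in this summand, the order of $\chi_x$ divides $p^{k-1}$, so $p^{k-1}f(x)=0$. Hence $\rho(p^{k-1}f)\le r_{p,k}(\Gamma)$.

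Conversely, put $\rho_k=\rho(p^{k-1}f)$ and write $f\equiv p^{-e}Q$ with $Q$ integral. The form $p^{k-1}f$ vanishes on a summand exactly when the summand is $(e+1-k)$-null. By Theorem \ref{flag} there is a basis $u_1,u_2,\dots$ of $M$ such that, for every $k$, the form $p^{k-1}f$ vanishes on the span of the $u_h$ with $h>\rho_k$.

Let $e_h$ be the number of $k\ge1$ with $\rho_k\ge h$. Then $\Gamma(f)=\bigoplus_h\Z/p^{e_h}$. Since $\rho_{e_h+1}<h$, the form $p^{e_h}f$ vanishes on the span of the $u_l$ with $l\ge h$. If we write $f=\sum_{h\le l}c_{hl}x_hx_l$ in this basis, it follows that $p^{e_h}c_{hl}=0$. Hence
\[
f(x)\equiv\sum_hp^{-e_h}\,x_h\,\ell_h(x)
\]
with integral linear forms $\ell_h$. The maps $g_x=(x_h)_h$ and $\chi_x=(\ell_h(x))_h$ are a realization over $\Gamma(f)$.
\end{proof}

\begin{exa}
Proposition \ref{witt} gives the following groups. In type $E_8$ with labels of odd order $N$, we get $\Gamma(\D)=(\Z/N)^4$. In type $A_2$ with $N$ prime to $6$, we get $\Z/N\times\Z/N'$, where $N'$ is the largest divisor of $N$ all of whose prime factors are $\equiv2\pmod3$.

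Components can interact. For odd $p$, two isolated vertices with labels of orders $p^2$ and $p$ have $\Gamma(\D)=\Z/p^2\times\Z/p$. But if the labels are $\xi$ and $\xi^{-p^2}$ with $\ord\xi=p^3$, then $\Gamma(\D)=\Z/p^3$ is cyclic.
\end{exa}

\section{Linking of connected components}\label{linking}

\begin{teo}\label{link}
Let $\D$ be of odd Cartan type and let $S$ be a set of pairs $\{i,j\}$ with $i\not\sim j$. Assume that $q$ is trivial on the span of the $\alpha_i+\alpha_j$, $\{i,j\}\in S$. Then, over any $\Gamma$ in which $\Gamma(\D)$ embeds, $\D$ has a realization with $\chi_i\chi_j=1$ for all $\{i,j\}\in S$.
\end{teo}

\subsection{Split submodules}

Let $p$ be odd and let $f:M\to\Q_p/\Z_p$ be a quadratic form. Let $\overline M$ be the quotient of $M$ by the radical of the polar form. It is a finite group, on which $f$ induces a non-degenerate form.

The group $\Gamma(f)$ depends only on $\overline M$ with this form. Indeed, two surjections from lattices onto $\overline M$ factor through each other, so the two pulled back forms are realized over the same groups.

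Call a submodule $K\subset M$ \emph{split} if its image in $\overline M$ lies in a direct summand of the group $\overline M$ on which $f$ vanishes.

\begin{lema}\label{split}
If a summand $K$ of $M$ is split, then $f$ has a realization over $\Gamma(f)$ in which $\chi$ is trivial on $K$.
\end{lema}

\begin{proof}
Let $\Gamma_1\subset\overline M$ be an isotropic direct summand containing the image of $K$, with retraction $\pi$. Write $B$ for the polar form on $\overline M$, and let characters take values in $\Q_p/\Z_p$. For a character $\eta$ of $\Gamma_1$, define $t(\eta)\in\overline M$ and $u(\eta)\in\Gamma_1$ by
\[
B(t(\eta),\cdot\,)=\eta\pi,\qquad \eta'(u(\eta))=\tfrac12B(t(\eta),t(\eta'))\quad\text{for all }\eta'.
\]
Then $f(x+t(\eta)-u(\eta))=\eta(x)$ for $x\in\Gamma_1$. This embeds the non-degenerate module $H(\Gamma_1)$ in $\overline M$, so that $\overline M=H(\Gamma_1)\perp\overline M_2$.

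Choose a lattice $M_2$ mapping onto $\overline M_2$, with pulled back form $f_2$, and write $\Gamma_1=\bigoplus_h\Z/p^{e_h}$. We may compute $\Gamma(f)$ from the form $\sum_hp^{-e_h}x_hy_h\perp f_2$. By Proposition \ref{witt}, each plane with $e_h\ge k$ adds one to $\rho(p^{k-1}f_2)$. Thus $\Gamma(f)\simeq\Gamma_1\times\Gamma(f_2)$.

The projection $M\to\overline M_2$ kills $K$. As $M/K$ is free, it lifts to a map $M\to M_2$ that kills $K$. Compose this map with a realization of $f_2$ over $\Gamma(f_2)$, and add the projection $M\to H(\Gamma_1)$, which sends $K$ into $\Gamma_1$.
\end{proof}

\begin{lema}\label{retract}
Let $f\equiv p^{-e}Q$ with $Q$ integral. Let $B$ be the polar form of $Q$ and let $Z\subset M/pM$ be its radical modulo $p$. Let $K'$ be a summand of $M$, and let $\kappa_1,\dots,\kappa_c\in K'$ reduce to a basis of $(K'/pK')\cap Z$. Suppose that there are $a\ge1$ and $\delta_1,\dots,\delta_c\in M$ such that
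\begin{itemize}
\item $B(\kappa_h,M)$ and $B(\delta_h,M)$ lie in $p^a\Z_p$ for all $h$;
\item the matrix $(p^{-a}B(\kappa_h,\delta_l))$ is invertible over $\Z_p$.
\end{itemize}
Then the image of $K'$ in $\overline M$ is a direct summand.
\end{lema}

\begin{proof}
We may assume that the matrix is the identity. Then $K'$ is the direct sum of the span of the $\kappa_h$ and of $K_1=\{x\in K':B(x,\delta_h)=0\text{ for all }h\}$. A basis $y_1,\dots,y_d$ of $K_1$ is linearly independent in $(M/pM)/Z$. So there are $z_1,\dots,z_d\in M$ such that $(B(y_i,z_j))$ is the identity matrix. Subtracting multiples of the $\delta_h$ from the $z_j$, we also achieve $B(\kappa_h,z_j)=0$. Now
\[
x\longmapsto\sum_hp^{-a}B(x,\delta_h)\,\kappa_h+\sum_iB(x,z_i)\,y_i
\]
is a projection of $M$ onto $K'$. It preserves $\{x:B(x,M)\subset p^e\Z_p\}$, because $B(\kappa_h,M)\subset p^a\Z_p$. Hence it descends to $\overline M$.
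\end{proof}

\subsection{Proof of Theorem \ref{link}}\label{linkproof}

Call the pairs in $S$ \emph{links}. Fix an odd prime $p$, put $M=\Z_p^\theta$ and $f=f_p$, and let $K\subset M$ be the span of the $\alpha_i+\alpha_j$ over all links. The two ends of a link have labels that are inverse to each other and different. So the links form a bipartite graph, and $M/K$ is free. By Lemma \ref{split}, it suffices to show that $K$ is split.

This property passes to orthogonal sums. We may therefore assume that the components of $\D$ are connected to one another through links. All vertex labels then have the same order $N$, and we may assume that $p\mid N$. If $N=3$, then $\overline M$ is a vector space over $\F_3$ and there is nothing to prove. Let $N\ge5$.

\medbreak
\emph{The links.} Let $\{i,k\}$ and $\{j,l\}$ be links with $i\sim j$, where $i=j$ is allowed. Then $i\not\sim l$ and $j\not\sim k$. Since $\alpha_i+\alpha_k$ and $\alpha_j+\alpha_l$ are orthogonal and $q_k=q_i^{-1}$, we get $a_{ij}\equiv a_{kl}\pmod N$; compare \cite[Lemma 5.6]{AS3}. If $i=j$, then $a_{kl}\equiv a_{lk}\equiv2$, which forces $k=l$. So the links are disjoint and define an involution $\sigma$ of the set of linked vertices. If $i\ne j$, then $a_{ij}=a_{kl}$. So $\sigma$ preserves adjacency. The module $K$ consists of the $\sigma$-invariant vectors supported on the linked vertices.

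\medbreak
\emph{The radical.} We have $f\equiv p^{-e}Q$, where $Q$ is the orthogonal sum of forms $t_IQ_I$ with units $t_I$. The determinant of $(d_ia_{ij})_{i,j\in I}$ is $\theta_I+1$ in type $A$, is $3$ in types $E_6$ and $G_2$, and is a power of $2$ otherwise. So only degenerate components contribute to the radical $Z$ modulo $p$. Each contributes a line, since deleting a suitable end vertex leaves a non-degenerate component.

In a degenerate component $I$, number the vertices of the longest chain $1,2,\dots$ and put $\delta_I=\sum_ii\,\alpha_i$. The $\delta_I$ reduce to a basis of $Z$. The support of $\delta_I$ modulo $p$ is a union of mutually non-adjacent chains of $p-1$ vertices, with coefficients $1,\dots,p-1$. We call these chains \emph{segments}.

Let $z=\sum_Iz_I\delta_I\in(K/pK)\cap Z$. Then $\sigma$ permutes the segments of the components with $z_I\neq0$. If it takes a segment of $I$ to one of $J$, then $z_J=z_I$ or $z_J=-z_I$, according as it preserves or reverses the orientation. Call the set $\{I:z_I\ne0\}$ a \emph{cluster} if it is non-empty and connected through links between segments. Distinct clusters are disjoint, and each determines its $z$ up to a scalar. These vectors form a basis of $(K/pK)\cap Z$.

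\medbreak
\emph{Case 1: every cluster contains a component $E_6$.} If there are no clusters, Lemma \ref{retract} applies to $K'=K$ with $c=0$. Otherwise $p=3$. For the $h$-th cluster, lift its vector to some $\kappa_h\in K$ supported on its segments, and let $\delta_h=\delta_I$ for a component $I$ of type $E_6$ in it. Both vectors reduce into $Z$, and $B(\kappa_h,\delta_l)=0$ for $h\ne l$. The $I$-part of $\kappa_h$ is congruent modulo $3$ to a unit multiple of $\delta_I$, and $B(\delta_I,\delta_I)=30t_I$. Hence $B(\kappa_h,\delta_h)$ is $3$ times a unit. Lemma \ref{retract} applies with $K'=K$ and $a=1$.

\medbreak
\emph{Case 2: some cluster $C$ consists of components of type $A$.} A vertex $i$ of $C$ outside the segments lies between two segments. If it is linked, then $\sigma i$ is adjacent to the partners of its two neighbours, so it belongs to $C$ too. Hence $C$ is the whole diagram.

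Reversing the numbering of $I$ changes $\delta_I$ to $-\delta_I$ modulo $p$. So we may assume that all $z_I$ are equal, and then $\sigma$ preserves the orientation of every segment. The labels take two mutually inverse values, which divide $C$ into $C^+$ and $C^-$. We may take $t_I=\pm t$ for $I\in C^\pm$.

Write $\alpha_i=\epsilon_i-\epsilon_{i+1}$ as usual, using $\theta_I+1$ basis vectors $\epsilon$ for each $I$. Let $\widetilde M$ be the lattice spanned by all of these. Extend $B$ to $\widetilde M$ by making them orthogonal, with $B(\epsilon,\epsilon)=\pm t$ on $C^\pm$. Then $M$ is the kernel of the map $\Sigma:\widetilde M\to\Z_p^C$ that sums the coordinates in each component.

Each segment involves $p$ consecutive vectors $\epsilon$, and these blocks partition the basis. Extend $\sigma$ to an involution of the basis that preserves the order within blocks. It exchanges the vectors of $C^+$ and $C^-$. We have $\sigma(\alpha_i)=\alpha_{\sigma i}$ for every linked vertex $i$. This is clear in a segment. For $i$ between two segments it holds because $\sigma(i-1)$ ends a segment, $\sigma(i+1)$ begins one, and $\sigma i$ is adjacent to both.

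The fixed lattice $F$ of $\sigma$ in $\widetilde M$ is totally isotropic. Thus $K'=F\cap M$ is a totally isotropic summand of $M$ containing $K$. We check the hypotheses of Lemma \ref{retract} for $K'$.

Let $\one_I$ be the sum of the basis vectors of $I$, and put $\one=\sum_I\one_I\in F$. Since $\delta_I\equiv\one_I\pmod p$ and $C$ is connected, $(K'/pK')\cap Z$ is spanned by $\one$. By connectedness again, $\Sigma(F)$ consists of the vectors whose coordinate sums over $C^+$ and over $C^-$ agree. In particular it is a summand of $\Z_p^C$.

Let $p^a$ be the largest power of $p$ dividing all $\theta_I+1$. Then $\Sigma(\one)=p^a\Sigma(y)$ for some $y\in F$. Put $\kappa=\one-p^ay\in K'$. As $B(\one,M)=0$, we have $B(\kappa,M)\subset p^a\Z_p$. Choose $I$ such that $p^{a+1}\nmid\theta_I+1$ and a basis vector $\epsilon$ of $I$, and put $\delta=\one_I-(\theta_I+1)\epsilon\in M$. For $x\in M$ with $\epsilon$-coordinate $x_\epsilon$,
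\[
B(\delta,x)=-t_I(\theta_I+1)\,x_\epsilon.
\]
So $B(\delta,M)\subset p^a\Z_p$, and $B(\delta,\kappa)$ is $p^a$ times a unit. Lemma \ref{retract} shows that $K$ is split. \qed

\section{Groups of prime exponent}\label{prime}

In this section $\Gamma=\F_p^s$ and $\D$ is a $p$-diagram. Using $\zeta$, we view a realization as a pair of linear maps $g:E\to\Gamma$ and $\chi:E\to\Gamma^*$ with $\langle\chi_x,g_x\rangle=Q(x)$.

\subsection{Realizations}

\begin{prop}\label{orbits}
Let $p$ be any prime.

(a). The assignment $Y=\ker\chi$, $b(x,y)=\langle\chi_y,g_x\rangle$, $X=\ker g$ is a bijection from the $\Aut\Gamma$-orbits of realizations to the triples $(Y,b,X)$ as in the definition of an $s$-datum.

(b). Let $Y$ be totally isotropic of codimension $m\le s$. The possible forms $b$ make up a non-empty affine space over the alternating forms on $E/Y$. The number of realizations with $\ker\chi=Y$ is
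\[
p^{\binom m2+\theta(s-m)}\prod_{i=0}^{m-1}(p^s-p^i).
\]
\end{prop}

\begin{proof}
The kernel of $\chi$ is totally isotropic and has codimension at most $s$. Fix such a subspace $Y$, and a basis of $E$ that begins with a basis of $Y$. If $Q=\sum_{h\le l}c_{hl}x_hx_l$, then $b(x,y)=\sum_{h\le l}c_{hl}x_hy_l$ is a possible form. Any two possible forms differ by an alternating form whose radical contains $Y$.

There are $\prod_{i<m}(p^s-p^i)$ maps $\chi$ with kernel $Y$, and $\Aut\Gamma$ permutes them transitively. Fix one, and write accordingly $\Gamma=(E/Y)^*\oplus\Gamma_0$, where $\Gamma_0$ is the annihilator of the image of $\chi$. Then $g=(g',g'')$, where $g'$ is the same as a form $b$ and $g'':E\to\Gamma_0$ is arbitrary. This proves (b).

The stabilizer of $\chi$ acts by $(g',g'')\mapsto(g',\varphi g''+\psi g')$, with $\varphi\in\Aut\Gamma_0$ and $\psi$ any linear map. So an orbit is determined by $b$ and by the kernel of $g''$ on $\ker g'=\{x:b(x,E)=0\}$. This kernel is $X$, and it can be any subspace of codimension at most $\dim\Gamma_0=s-m$.
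\end{proof}

The subspaces $Y$ that contain a given totally isotropic subspace $K$ correspond to the totally isotropic subspaces of $K^\perp/K$. Let $p$ be odd. Suppose that $K^\perp/K$ has a radical of dimension $z$, and a non-degenerate quotient of dimension $n_0$ and Witt index $w$. Put $d=\theta-m-\dim K$. Sort the subspaces by the dimension $j$ of their image in that quotient. The classical count of totally isotropic subspaces then gives, in terms of Gaussian binomial coefficients,
\begin{equation}\label{nu}
\nu(m)=\sum_j\binom wj_p\binom z{d-j}_p\,p^{j(z-d+j)}\prod_{i=1}^j(p^{n_0-w-i}+1).
\end{equation}
In Theorem \ref{mainp} (c), $K$ is the span of $S$ in $E$.

\begin{cor}\label{cartan}
Let $p$ be odd. A finite Cartan matrix, without components $G_2$ if $p=3$, underlies a $p$-diagram realizable over $\Gamma$ if and only if it satisfies the condition in Theorem \ref{mainp} (a).
\end{cor}

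\begin{proof}
The $p$-diagrams with this matrix are the orthogonal sums of forms $t_IQ_I$ with $t_I\in\F_p^\times$. The non-degenerate quotient of $Q_I$ has dimension $n_I$; for degenerate $I$ it is the form of type $A_{\theta_I-1}$ or $D_5$. When $n_I$ is even, its determinant is $c_I$ up to squares.

By Proposition \ref{orbits}, a realization exists if and only if the non-degenerate quotient of $Q$ has Witt index at least $n-s$. Over $\F_p$ this always holds for $n<2s$ and never for $n>2s$. For $n=2s$ it says that $(-1)^s$ times the determinant is a square. If some $n_I$ is odd, this can be arranged by the choice of $t_I$. Otherwise the determinant is $\prod_Ic_I$ up to squares.
\end{proof}

\subsection{Liftings}

For the rest of this section $p\ge5$.

\begin{lema}\label{serre}
(a). In any realization the pairs $(g_i,\chi_i)$ are distinct. For a Serre degree $\gamma$, the pair $(g_\gamma,\chi_\gamma)$ differs from all of them and from $(1,1)$.

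(b). The Serre degrees whose classes lie in a given totally isotropic subspace are linearly independent in $L$. If $p\ge11$, they all have the form $\alpha_i+\alpha_k$ with $i\not\sim k$.
\end{lema}

\begin{proof}
(a). The kernel of $(g,\chi)$ lies in the radical of $Q$. As we saw in Subsection \ref{linkproof}, a non-zero vector of the radical has at least $p-1\ge4$ non-zero coordinates. The vectors $\alpha_i-\alpha_j$ for $i\ne j$, $\gamma-\alpha_l$ and $\gamma$ are non-zero in $E$ and have at most three.

(b). If $\gamma=(1-a_{ij})\alpha_i+\alpha_j$ with $i,j\in I$, then $Q(\gamma)=t_I((1-a_{ij})d_i+d_j)$. The integer in parentheses is $2$, $3$ or $4$ if $i$ and $j$ are not adjacent. It is $3$ or $6$ on a simple edge, $5$ on a double edge and $7$ on a triple edge. So an isotropic Serre degree is either a link $\alpha_i+\alpha_k$ with $i\not\sim k$, or is supported on a multiple edge, with $p=5$ or $7$.

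The links in a totally isotropic subspace are disjoint, by Subsection \ref{linkproof}. Suppose that the subspace contains a link $\alpha_i+\alpha_k$ and a degree $\gamma$ on a multiple edge through $i$. Then $\gamma$ is orthogonal to itself and to the anisotropic vector $\alpha_i$. This is impossible, because the plane spanned by the edge is non-degenerate. Finally, different multiple edges are disjoint, and the two Serre degrees on one edge are independent in $L$.
\end{proof}

\begin{teo}\label{lifting}
The finite dimensional pointed Hopf algebras $A$ with $G(A)=\Gamma$, up to isomorphisms fixing $\Gamma$, correspond bijectively to the collections $(\D,g,\chi,S)$, up to renumbering. Here $(g,\chi)$ realizes the $p$-diagram $\D$, and $S=\{\gamma:r_\gamma(a)\neq0\}$ is an arbitrary set of Serre degrees with $\chi_\gamma=1$. The $a_i$ can be chosen so that $r_\gamma(a)=1-g_\gamma$ for all $\gamma\in S$.
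\end{teo}

\begin{proof}
We follow the lifting method of \cite{AS1}. Let $A$ be given. By (F2) and Lemma \ref{serre} (a), the $a_i$ are unique up to scalars and order. So $(\D,g,\chi,S)$ is an invariant of $A$. The element $r_\gamma(a)$ is $(g_\gamma,1)$-primitive of weight $\chi_\gamma$. For the same reasons it equals $\lambda_\gamma(1-g_\gamma)$, where we can take $\lambda_\gamma=0$ unless $\chi_\gamma=1$. By Lemma \ref{serre} (b) we can rescale the $a_i$ so that $\lambda_\gamma=1$ on $S$. Every collection occurs by (F4), since $\chi_\gamma=1$ implies $g_\gamma\ne1$.

It remains to compare two Hopf algebras $A$ and $A'$ with the same realization and the same $\lambda_\gamma$. Both are quotients of $T=T(V)\#\ku\Gamma$. Let $J$ be the largest Hopf ideal of $T$ contained in both kernels, and put $U=T/J$. The skew-primitive elements $r_\gamma(x)-\lambda_\gamma(1-g_\gamma)$ lie in $J$. Moreover $U$ has no non-zero primitive element, since such an element would vanish in both $A$ and $A'$ and would generate a Hopf ideal.

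Filter $U$ by the degree in the $x_i$. The associated graded Hopf algebra is $R\#\ku\Gamma$, where $R$ satisfies the Serre relations and maps onto $\toba(V)$. Suppose that this map is not injective, and let $n$ be the lowest degree of its kernel. By (F3), some $x_\alpha^p$ of degree $n$ is non-zero in $R$. The map $U_{n-1}\to A_{n-1}$ is bijective. Hence the kernel $Z$ of $U_n\to A_n$ is identified, by taking leading terms, with the kernel of the graded map in degree $n$.

Let $z\in Z$ have leading term $x_\alpha^p$. Then $\Delta z$ lies in the kernel of $\sum_iU_i\otimes U_{n-i}\to A\otimes A$, which is $Z\otimes\ku\Gamma+\ku\Gamma\otimes Z$. Comparing leading terms gives $\Delta z=z\otimes1+g_\alpha^p\otimes z$. As $g_\alpha^p=1$, the element $z$ is primitive, a contradiction. So $U\simeq A$, and likewise $U\simeq A'$.
\end{proof}

\begin{cor}\label{asymp}
For fixed $s\ge1$ and $p\to\infty$, the number of isomorphism classes of finite dimensional pointed Hopf algebras with group $(\Z/p)^s$ is
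\[
\frac{p^{s^2+s}}{(2s)!}+O(p^{s^2+s-1}).
\]
\end{cor}

\begin{proof}
For $p>2s+2$, a realizable $p$-diagram is non-degenerate and has $\theta\le2s$. If $\theta=2s$, then $m=s$ and $X$ is determined by $b$. By \eqref{nu} there are then $2p^{s^2-s}(1+O(1/p))$ triples $(Y,b,X)$.

If $\theta<2s$, the orthogonal complement of $E$ in $H(\Gamma)$ has an isometry class that does not depend on the realization. Diagonalize it. Every realization then extends to one of a fixed $p$-diagram with $2s$ vertices, so there are $O(p^{s^2-s})$ triples. The number of sets $S$ is bounded in terms of $s$.

All but $O(p^{2s-1})$ of the diagrams consist of $2s$ isolated vertices with $q_i\ne q_j^{\pm1}$ for $i\ne j$. These have no automorphisms and force $S=\emptyset$. The condition on the determinant leaves $p^{2s}/(2\,(2s)!)+O(p^{2s-1})$ of them.
\end{proof}

\section{The largest rank and the largest dimension}\label{bounds}

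\begin{teo}\label{rank}
Let $\Gamma$ be abelian of odd order. The largest number of vertices in the type of a finite dimensional pointed Hopf algebra with group $\Gamma$ is
\[
\sum_{p\,\mid\,|\Gamma|}\Big\lfloor2\,r_{p,1}(\Gamma)\,\frac{p-1}{p-2}\Big\rfloor.
\]
\end{teo}

\begin{proof}
For a component $I$, let $n_p(I)$ be the number $n$ of Proposition \ref{witt} for the $p$-part of its form. That proposition and Theorem \ref{smallest} give $\sum_In_p(I)\le2r_{p,1}(\Gamma)$. If the $p$-part is $p^{-e}Q$ with $Q$ integral and $e\ge1$, then $n_p(I)$ is at least the rank of $Q$ modulo $p$.

For each $I$ there is a prime $p$ with $n_p(I)\ge\theta_I\frac{p-2}{p-1}$. In Cartan type any $p\mid N_I$ will do. Indeed $Q_I$ has corank at most one modulo $p$, and has corank one only if $\theta_I\ge p-1$. For the other diagrams in (F1) take $p=3$. With two vertices, $n_3(I)\ge1$. For the chains of three vertices, the two edges give an invertible $2\times2$ minor, so $n_3(I)\ge2$. Assigning each component to one such prime gives the upper bound.

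Conversely, let $r=r_{p,1}(\Gamma)$ and $k=\lfloor2r/(p-2)\rfloor$. Take $k$ components $A_{p-1}$ and $2r-k(p-2)$ components $A_1$. Then $n=2r$ and all $n_I$ are odd. So this matrix occurs over $(\Z/p)^r$, and it has $2r+k$ vertices. The union of these diagrams over all $p$ attains the bound.
\end{proof}

For an odd prime $p$, put $P(p,0)=0$, $P(p,2)=24$, $P(p,4)=120$, $P(p,5)=120+P(p,1)$, and
\[
P(p,1)=\begin{cases}2,&p\equiv11\ (12),\\4,&p\equiv5\ (12),\\6,&\text{otherwise,}\end{cases}
\qquad
P(p,3)=\begin{cases}26,&p\equiv11\ (12),\\39,&p=3,\\36,&\text{otherwise.}\end{cases}
\]
For $s\ge6$ put
\[
P(p,s)=\begin{cases}4s^2,&s\text{ even or }p\equiv1\ (4),\\(2s-1)^2+3,&s\text{ odd and }p=3,\\(2s-1)^2+1,&\text{otherwise.}\end{cases}
\]

\begin{teo}\label{dimension}
(a). For odd $p$, the largest dimension of a finite dimensional pointed Hopf algebra with group $(\Z/p)^s$ is $p^{s+P(p,s)}$.

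(b). Let $\Gamma$ be abelian of order prime to $6$. A finite dimensional pointed Hopf algebra with group $\Gamma$ has dimension at most
\[
|\Gamma|\prod_{p\,\mid\,|\Gamma|}\ \prod_{k\ge1}p^{P(p,\,r_{p,k}(\Gamma))}.
\]
This value is attained if every Sylow subgroup has the form $(\Z/p^e)^s$.
\end{teo}

\begin{proof}
(a). We maximize the number of positive roots under the condition of Theorem \ref{mainp} (a). The value $P(p,s)$ is attained by the following matrices:
\begin{itemize}
\item for $s=1$, by $A_1\times A_1$, $B_2$, $G_2$ or, if $p=3$, $A_2\times A_2$;
\item for $s=2$, by $F_4$;
\item for $s=3$, by $B_6$ if $p\equiv1\ (4)$, $E_6$ if $p\equiv1\ (3)$, $B_5\times A_1$ if $p\equiv11\ (12)$, and $E_6\times A_2$ if $p=3$;
\item for $s=4$, by $E_8$, and for $s=5$, by $E_8$ together with the matrix for $s=1$;
\item for $s\ge6$, by $B_{2s}$, $B_{2s-1}\times A_2$ and $B_{2s-1}\times A_1$ in the three cases.
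\end{itemize}

For the upper bound, the number of positive roots of a component satisfies
\[
\begin{array}{c|ccccccccc}
n_I&1&2&3&4&5&6&7&8&\ge9\\\hline
|\Phi_I^+|\le&1&6&10&24&25&36&63&120&n_I^2
\end{array}
\]
with two exceptions for $p=3$. These are $A_2$, with $n_I=1$ and $3$ roots, and $E_6$, with $n_I=5$ and $36$ roots. So the ratio $|\Phi_I^+|/n_I$ is $15$ for $E_8$ and at most $\max(n_I,9)$ otherwise. It is at most $6$ when $n_I\le6$, apart from $E_6$ with $p=3$. Since $n\le2s$, this settles $s=2$ and $s=4$. It also settles $s=3$ unless $p\equiv11\ (12)$. The case $s=1$ is immediate from the condition.

Let $s=3$ and $p\equiv11\ (12)$. Then $-1$ and $-3$ are non-squares. This excludes $B_6$, $C_6$, $D_6$, $E_6$, and $F_4$ together with a component of rank two. Every other matrix with $n\le6$ has at most $26$ positive roots.

Let $s=5,6,7$. If $E_8$ is a component, the remaining components satisfy the condition for $s-4$. The total is then at most $120+P(p,s-4)\le P(p,s)$. So from now on either $E_8$ is not a component and $s\ge5$, or $s\ge8$. All ratios are then at most $2s$, and the total is at most $4s^2$.

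This leaves $s\ge7$ odd and $p\equiv3\ (4)$. If all $n_I\le2s-2$, the total is at most $2s(2s-2)<(2s-1)^2$. If some $n_I=2s-1$, the table gives $P(p,s)$. A component with $n_I=2s$ must have type $A$, since $(-1)^s$ is not a square. It has at most $(s+1)(2s+1)<(2s-1)^2$ positive roots.

\medbreak
(b). By (F1) the diagram is of odd Cartan type. The dimension is therefore $|\Gamma|\prod_{p,k}p^{P_{p,k}}$, where $P_{p,k}$ counts the positive roots of the components with $p^k\mid N_I$. Fix $p$ and $k$, put $r=r_{p,k}(\Gamma)$, and let $n=\sum n_I$ over these components.

Restrict $p^{k-1}f_p$ to these components, with an end vertex deleted from each degenerate one. The restriction has a lift that is an orthogonal sum of unimodular forms of ranks $n_I$, each multiplied by a non-integral scalar. By Theorem \ref{smallest} and Proposition \ref{witt}, this lift has Witt index at least $n-r$. So $n\le2r$, and the lift is hyperbolic if $n=2r$. In that case, if all $n_I$ are even, $(-1)^r\prod c_I$ is a square. The condition of Theorem \ref{mainp} (a) thus holds with $s=r$, and $P_{p,k}\le P(p,r)$.

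For $p\ge5$ the optimal matrices in (a) have no degenerate component. Take a realizable form $p^{-1}Q$ for such a matrix and replace it by $p^{-e}Q$. This is a diagram with the same matrix and all $N_I=p^e$. By Proposition \ref{witt} and Theorem \ref{smallest}, it is realized over $(\Z/p^e)^s$. The union of these diagrams over all $p$ attains the bound.
\end{proof}

\begin{thebibliography}{WZZ}

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, arXiv:2411.02304.

\bibitem[AS1]{AS1} N. Andruskiewitsch and H.-J. Schneider, \emph{Lifting of quantum linear spaces and pointed Hopf algebras of order $p^3$}, J. Algebra \textbf{209} (1998).

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum groups and Cartan matrices}, Adv. Math. \textbf{154} (2000), 1--45.

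\bibitem[AS3]{AS3} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum groups over abelian groups of prime exponent}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 1--26; arXiv:math/0009119.

\bibitem[AS4]{AS4} N. Andruskiewitsch and H.-J. Schneider, \emph{On the classification of finite-dimensional pointed Hopf algebras}, Ann. of Math. \textbf{171} (2010), 375--417.

\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem[AG]{AG} I. Angiono and A. Garc\'{\i}a Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. \textbf{25} (2019); arXiv:1605.03113.

\bibitem[D1]{D1} D. Didt, \emph{Linkable Dynkin diagrams}, J. Algebra \textbf{255} (2002); arXiv:math/0201268.

\bibitem[D2]{D2} D. Didt, \emph{Linkable Dynkin diagrams and quasi-isomorphisms for finite dimensional pointed Hopf algebras}, thesis, arXiv:math/0302324.

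\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220} (2009), 59--124.

\bibitem[Le]{Le} S. Lentner, \emph{Root systems in finite symplectic vector spaces}, Comm. Algebra \textbf{43} (2015).

\bibitem[OM1]{OM1} O. T. O'Meara, \emph{The integral representations of quadratic forms over local fields}, Amer. J. Math. \textbf{80} (1958), 843--878.

\bibitem[OM2]{OM2} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[WZZ]{WZZ} W. Wu, S. Zhang and Y.-Z. Zhang, \emph{Finite dimensional Nichols algebras over finite cyclic groups}, arXiv:1201.2064.

\end{thebibliography}

\end{document}
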